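\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\step}[1]{\par\medskip\noindent\underline{{\em #1}\,:}\par\smallskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[The periodic nonlocal P\'olya-Szeg\H o inequality]
{The periodic nonlocal P\'olya-Szeg\H o inequality:\\
a short proof, with the cases of equality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cabr\'e, Csat\'o, and Mas on the
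behavior of nonlocal semi-norms under periodic rearrangement. We cover their
three classes of kernels and the cases of equality.

The previous proof relies on the Riesz rearrangement inequality on the circle
and on its strict version. Ours uses neither of them, and it involves no
polarization, compactness, or approximation of the kernel. It rests on one
observation. The measure of the part of a set lying in a sliding arc is a
$1$-Lipschitz function of the position of the arc, and hence its rearrangement
crosses a certain trapezoid at most once.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Periodic solutions and the rearrangement theorem}

A nonconstant periodic solution of $-u''=f(u)$, with $f$ smooth, descends from
its maximum to its minimum and then climbs back symmetrically. The reason is
uniqueness for the Cauchy problem, a tool which is not available for
$(-\Delta)^su=f(u)$. Cabr\'e, Csat\'o, and Mas \cite{CCM} showed that periodic
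constrained minimizers have this shape in the nonlocal case too. They deduced it
from a rearrangement inequality, which is the main result of their paper and
which we prove here in a simpler way.

Fix $L>0$ and a kernel $K:(0,+\infty)\to[0,+\infty)$ such that
\begin{equation}\label{upper}
K(t)\leq \Lambda\, t^{-1-2s}\quad\text{for all }t>0,
\end{equation}
where $0<s<1$ and $\Lambda>0$. For a measurable $2L$-periodic function
$u:\R\to\R$, set
\[
[u]_K^2:=\frac12\int_{-L}^Ldx\int_\R dy\,|u(x)-u(y)|^2K(|x-y|)\in[0,+\infty].
\]
We write $u^*$ for the periodic symmetric decreasing rearrangement of $u$,
denoted by $u^{*\operatorname{per}}$ in \cite{CCM}. It is the even $2L$-periodic
function which is nonincreasing in $(0,L)$ and has the same distribution as
$|u|$ in a period. Sets or functions that agree almost everywhere are
identified, and ``decreasing'' is meant in the strict sense. A smooth function
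$J$ in $(0,+\infty)$ is {\em completely monotonic} if $(-1)^kJ^{(k)}\geq0$ for
all $k\geq0$.

\begin{theorem}[{\cite[Theorem 1.4]{CCM}}]\label{main}
Let $K$ satisfy \eqref{upper}, and let $u:\R\to\R$ be measurable and
$2L$-periodic.
\begin{itemize}
\item[$(a)$] The inequality $[u^*]_K\leq[u]_K$ holds in each of these cases:
\begin{itemize}
\item[$(i)$] $K$ is a convex function;
\item[$(ii)$] $K(\sqrt{\cdot}\,)$ is completely monotonic;
\item[$(iii)$] $K=0$ in $[L,+\infty)$ and $K$ is nonincreasing in $(0,L)$.
\end{itemize}
\item[$(b)$] The equality $[u^*]_K=[u]_K<+\infty$ forces $u$ or $-u$ to be a
translate of $u^*$ in each of these cases:
\begin{itemize}
\item[$(i)'$] $(i)$ holds and $K$ is strictly convex in some half-line
$(t_0,+\infty)$;
\item[$(ii)'$] $(ii)$ holds and $K\not\equiv0$;
\item[$(iii)'$] $(iii)$ holds and $K$ is decreasing in $(0,L)$.
\end{itemize}
\end{itemize}
\end{theorem}

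The statement in \cite{CCM} also assumes $u\in L^2(-L,L)$, which we will not
need.

\subsection{Earlier proofs and the present one}

The proof in \cite{CCM} writes $[u]_K^2$ as a double integral on the circle,
against the periodization $\overline K$ of $K$. The kernel is then approximated
by bounded ones, so that the square can be expanded. The cross term is handled
by the Riesz rearrangement inequality on the circle, due to Baernstein and
Taylor \cite{BT} and to Friedberg and Luttinger \cite{FL}. For part $(b)$, the
kernel is split into two pieces and the strict Riesz inequality of Burchard and
Hajaiej \cite{BH} is applied to one of them. Each class of kernels has its own
approximation and its own splitting. The Riesz inequality, in turn, is usually
proved by polarization followed by a limiting argument; see \cite{Bae}.

The related works that we know of have the same basis. Claassen and Johnson
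\cite{CJ} obtained part $(a)$ for the fractional Laplacian, Csat\'o and Mas
\cite{CM} treated periodic $W^{s,p}$ semi-norms in $\R^n$, and nonlocal
perimeters are studied in \cite{CCM0} and by Alcover and Bruera \cite{AB}. All
of them invoke a Riesz inequality.

We argue directly. By the layer cake formula, it suffices to show that two sets
$A$ and $B$ of given measures on the circle have the fewest pairs of points
within distance $r$ when they are antipodal arcs. The measure of these pairs is
$\int_Bw$, where $w(x)=|A\cap(x-r,x+r)|$. The function $w$ has slope at most
$1$, and $|A|$ and $r$ determine its mean and give upper and lower bounds for
it. When $A$ is an arc, $w$ is a trapezoid, which goes from one bound to the
other as fast as the slope permits. Thus, for a general $A$, the rearrangement
$w^*$ crosses this trapezoid at most once. This gives the inequality, and a
single value of $r$ settles the case of equality.

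The resulting Proposition~\ref{sets} is itself a special case of the results in
\cite{BT,FL,BH}. Christ and Iliopoulou \cite[Section 10]{CI} treat this case by
polarization, and Tao \cite{Tao} uses an elementary growth argument in a related
inverse problem where one set is an arc. We have not found the present proof in
the literature, but its ingredients are classical. The reduction to pairs of
level sets is standard, and is in the spirit of Garsia and Rodemich \cite{GR}.
Lemma~\ref{lip} is well known. Obtaining an integral inequality from one change
of sign is the cut criterion of Karlin and Novikoff \cite{KN}, and comparisons
of this type between rearrangements of periodic functions are common in
approximation theory \cite{Kor}. From \cite{CCM0,CCM} we take the kernel
$\overline K$ and the reduction of class $(ii)$ to Gaussians.

Apart from textbook analysis, the only result quoted in the proof of
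Theorem~\ref{main} is Bernstein's representation of completely monotonic
functions, and it is used only for class $(ii)$.

\subsection{Constrained minimizers}

For completeness we also derive the symmetry result that motivated the theorem;
see \cite[Theorem 1.1 and Corollary 1.5]{CCM}. Below, $c_st^{-1-2s}$ is the
kernel of $(-\Delta)^s$.

\begin{corollary}\label{coro}
Let $K$ satisfy \eqref{upper} and one of $(i)'$, $(ii)'$, $(iii)'$. Let
$G,\widetilde G\in C^1(\R)$ have derivatives $g,\widetilde g$, and let $c\in\R$.
Suppose that $u$ is a minimizer of $\EE(v):=\frac12[v]_K^2-\int_{-L}^LG(v)$ in
the class of bounded $2L$-periodic functions with
$\int_{-L}^L\widetilde G(v)=c$.

Then, after a translation, $u$ is even and is nonincreasing in $(0,L)$.

If moreover $K(t)=c_st^{-1-2s}$, $u$ is not constant,\footnote{A constant
minimizer need not solve the equation in $(a)$. Take $G(t)=t$,
$\widetilde G(t)=t^2/(1+t^2)$, and $c=0$.} and $\delta>0$, we also have:
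\begin{itemize}
\item[$(a)$] If $g,\widetilde g\in C^\delta(\R)$, then $u\in C^{2s+\epsilon}(\R)$
and $(-\Delta)^su=g(u)+\lambda\widetilde g(u)$ in $\R$, for some $\epsilon>0$
and $\lambda\in\R$.
\item[$(b)$] If $g,\widetilde g\in C^{1+\delta}(\R)$, then $u\in C^1(\R)$ and,
after the same translation, $u'<0$ in $(0,L)$.
\end{itemize}
\end{corollary}

\subsection*{Plan of the paper}
\begin{itemize}
\item Section~\ref{s:sets} contains the inequality for two sets and its case of
equality.
\item Section~\ref{s:kernel} shows that the periodized kernel is monotone.
\item Section~\ref{s:proof} combines these two facts to prove
Theorem~\ref{main}.
\item Section~\ref{s:coro} deduces Corollary~\ref{coro}.
\end{itemize}

\section{An inequality for two sets on the circle}\label{s:sets}

We regard $2L$-periodic functions as functions on $\T:=\R/2L\Z$, and we denote
by $d(x,y)\in[0,L]$ the distance in $\T$. Given a measurable set $A\subset\T$,
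let $A^*$ and $A_*$ be the arcs of measure $|A|$ centered at $0$ and at $L$,
respectively. Thus, for $v\geq0$,
\begin{equation}\label{levels}
\{v^*>t\}=\{v>t\}^*\quad\text{and}\quad\{v^*\leq t\}=\{v\leq t\}_*
\qquad\text{for all }t\in\R.
\end{equation}

\begin{lemma}\label{lip}
If $w:\T\to[0,+\infty)$ is $1$-Lipschitz, then so is $w^*$.
\end{lemma}

\begin{proof}
Let $0<x<y<L$, and suppose that $\alpha:=w^*(y)$ is smaller than
$\beta:=w^*(x)$. A minimum point and a maximum point of $w$ divide $\T$ into two
arcs. On each of them $w$ takes every value in $(\alpha,\beta)$. Since a
$1$-Lipschitz map does not increase measure,
\[
2(\beta-\alpha)\leq|\{\alpha<w<\beta\}|=|\{\alpha<w^*<\beta\}|\leq2(y-x).
\]
At $0$ and $L$ we define $w^*$ by continuity, so that $w^*(0)=\max w$ and
$w^*(L)=\min w$.
\end{proof}

For $0\leq r\leq L$ and measurable sets $A,B\subset\T$, define
\[
I_r(A,B):=\big|\{(x,y)\in A\times B:\ d(x,y)<r\}\big|.
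\]

\begin{proposition}\label{sets}
Let $A,B\subset\T$ have measures $2a$ and $2b$. Then,
\begin{equation}\label{ineq sets}
I_r(A,B)\geq I_r(A^*,B_*)\quad\text{for all }0\leq r\leq L.
\end{equation}
If $a,b>0$, $a+b\leq L$, and equality holds for $r=L-\max\{a,b\}$, then $A$ and
$B$ are arcs with antipodal centers.
\end{proposition}

\begin{proof}
Set $w(x):=\int_{x-r}^{x+r}\chi_A$, so that $I_r(A,B)=\int_Bw$. The function $w$
is $1$-Lipschitz, because $w'(x)=\chi_A(x+r)-\chi_A(x-r)$ almost everywhere. It
also satisfies
\[
\int_\T w=4ar\qquad\text{and}\qquad
m:=2(a+r-L)_+\leq w\leq 2\min\{a,r\}=:M.
\]
Let $T$ be the same function for $A^*$ in place of $A$. As $x$ runs from $0$ to
$L$, the overlap $T(x)$ of the two arcs equals $M$ while one contains the other.
It then decreases at unit speed until the arcs are disjoint or cover $\T$, and
from there on it equals $m$. That is,
\begin{equation}\label{trapezoid}
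T(x)=\min\big\{M,\max\{m,a+r-x\}\big\}\quad\text{for }0\leq x\leq L.
\end{equation}

\step{Proof of the inequality}
The continuous function $D:=w^*-T$ satisfies $\int_0^LD=0$. There are no points
$x<y$ in $[0,L]$ with $D(x)>0>D(y)$. Indeed, since $m\leq w^*\leq M$, such
points would satisfy $m<T(y)\leq T(x)<M$. Then \eqref{trapezoid} and
Lemma~\ref{lip} would give
\[
T(x)-T(y)=y-x\geq w^*(x)-w^*(y),
\]
that is, $D(y)\geq D(x)$, a contradiction. Hence, with $\ell:=L-b$,
\begin{equation}\label{alternative}
D\leq0\ \text{ in }[0,\ell]\qquad\text{or}\qquad D\geq0\ \text{ in }[\ell,L].
\end{equation}
In both cases $\int_\ell^LD=-\int_0^\ell D\geq0$. Next, for every $t>0$,
\[
|B\cap\{w>t\}|\geq\big(|B|+|\{w>t\}|-2L\big)_+=|B_*\cap\{w^*>t\}|.
\]
Integrating in $t$, we conclude that
\begin{equation}\label{chain}
I_r(A,B)=\int_Bw\geq\int_{B_*}w^*=\int_{B_*}T+2\int_\ell^LD
\geq\int_{B_*}T=I_r(A^*,B_*).
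\end{equation}

\step{Case of equality}
Both sides of \eqref{ineq sets} are symmetric in $A$ and $B$, so we may assume
$b\leq a$. Then $r=L-a\geq b$, and therefore $m=0$, $M\geq2b$, and
$T(x)=\min\{M,L-x\}$ in $[0,L]$.

Equality in \eqref{chain} gives $\int_0^\ell D=\int_\ell^LD=0$. By
\eqref{alternative}, $D$ vanishes in one of these two intervals, and so
$D(\ell)=0$. In $[\ell,L]$ we have $T(x)=L-x$, and thus $D$ is nondecreasing
there by Lemma~\ref{lip}. Having integral zero, $D$ vanishes in $[\ell,L]$. In
particular, $\min w=w^*(L)=T(L)=0$. This says that $A$ misses an arc of length
$2r=2L-|A|$. Hence $A$ is the complementary arc.

Translate both sets so that $A=A^*$. Now $w(x)=\min\{M,d(x,L)\}$, which is
smaller than $b$ in the interior of $B_*$ and larger than $b$ outside its
closure. Since $|B|=|B_*|$,
\[
0=\int_B(w-b)-\int_{B_*}(w-b)=\int_{B\triangle B_*}|w-b|,
\]
and we obtain $B=B_*$.
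\end{proof}

\section{Monotonicity of the periodized kernel}\label{s:kernel}

The function
\[
\overline K(t):=\sum_{k\in\Z}K(|t+2kL|),\qquad t\in\R\setminus2L\Z,
\]
is even and $2L$-periodic, and it is finite by \eqref{upper}. The hypotheses of
Theorem~\ref{main} enter only through the following lemma.

\begin{lemma}\label{kernel}
In the interval $(0,L)$, the function $\overline K$ is nonincreasing in cases
$(i)$, $(ii)$, $(iii)$, and decreasing in cases $(i)'$, $(ii)'$, $(iii)'$.
\end{lemma}

\begin{proof}
In cases $(iii)$ and $(iii)'$ we have $\overline K=K$ in $(0,L)$, and there is
nothing to prove.

\step{Cases $(i)$ and $(i)'$}
Every summand of $\overline K$ is convex in $(0,2L)$. If $0<t_1<t_2<L$, then
$t_2$ lies between $t_1$ and $2L-t_1$, two points at which $\overline K$ takes
the same value. Thus $\overline K(t_2)\leq\overline K(t_1)$. In case $(i)'$ the
inequality is strict, since the summands with $2kL\geq t_0$ are strictly convex.

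\step{Cases $(ii)$ and $(ii)'$}
By Bernstein's theorem \cite[Chapter IV, Theorem 12b]{Wid}, a completely
monotonic function is the Laplace transform of a nonnegative measure on
$[0,+\infty)$. Hence $K(t)=\int d\mu(\rho)\,e^{-\rho t^2}$ for such a measure
$\mu$. Here $\mu(\{0\})=0$ by \eqref{upper}, and $\mu\neq0$ in case $(ii)'$. It
is therefore enough to show that, for each $\rho>0$,
\[
\Phi(t):=\sum_{k\in\Z}e^{-\rho(t+2kL)^2}
=\frac1{2L}\sqrt{\frac\pi\rho}\,\sum_{n\in\Z}q^{n^2}e^{i\pi nt/L},
\qquad q:=e^{-\pi^2/(4\rho L^2)},
\]
is decreasing in $(0,L)$. The second expression is the Fourier series of the
first.

This is a well-known consequence of Jacobi's triple product, and we include the
classical proof of the part that we need. The function
\[
P(\zeta):=\prod_{j\geq1}(1+q^{2j-1}\zeta)(1+q^{2j-1}\zeta^{-1})
=\sum_{n\in\Z}\gamma_n\zeta^n
\]
is holomorphic in $\C\setminus\{0\}$. Changing $\zeta$ to $q^2\zeta$ only
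replaces the factor $1+q\zeta$ by $1+(q\zeta)^{-1}$. Thus
$P(\zeta)=q\zeta P(q^2\zeta)$, which gives $\gamma_n=q^{2n-1}\gamma_{n-1}$ and
hence $\gamma_n=q^{n^2}\gamma_0$ for all $n\in\Z$. It follows that the positive
function
\[
P(e^{i\pi t/L})=\prod_{j\geq1}\big(1+2q^{2j-1}\cos(\pi t/L)+q^{4j-2}\big)
\]
is a constant multiple of the positive function $\Phi(t)$. Each factor is
positive and decreasing in $(0,L)$, and so $\Phi$ is decreasing there.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s:proof}

We decompose the function and the kernel into level sets at the same time. All
integrands will be nonnegative, so the singularity of $K$ requires no care.

\begin{proof}[Proof of Theorem~\ref{main}]
For every measurable $v:\T\to\R$, periodicity and the evenness of $\overline K$
give
\begin{equation}\label{circle}
[v]_K^2=\frac12\iint_{\T^2}dx\,dy\,|v(x)-v(y)|^2\,\overline K(x-y)
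=\iint_{\T^2}dx\,dy\,\big(v(x)-v(y)\big)_+^2\,\overline K(x-y).
\end{equation}
The number $(v(x)-v(y))_+^2$ is twice the area of the triangle
$\{(\sigma,\tau):v(y)\leq\sigma<\tau<v(x)\}$. Therefore, by Tonelli's theorem,
\begin{equation}\label{cake}
[v]_K^2=2\int_0^{+\infty}d\kappa\iint_{\{\sigma<\tau\}}d\sigma\,d\tau\,
N_v(\kappa,\sigma,\tau),
\end{equation}
where
\begin{equation}\label{def N}
N_v(\kappa,\sigma,\tau):=\big|\{(x,y)\in\T^2:\ v(x)>\tau,\ v(y)\leq\sigma,\
\overline K(x-y)>\kappa\}\big|.
\end{equation}
Set $r(\kappa):=|\{t\in(0,L):\overline K(t)>\kappa\}|$. By Lemma~\ref{kernel},
the conditions $\overline K(x-y)>\kappa$ and $d(x,y)<r(\kappa)$ are equivalent
for almost every $(x,y)$. Thus,
\begin{equation}\label{N is I}
N_v(\kappa,\sigma,\tau)=I_{r(\kappa)}\big(\{v>\tau\},\{v\leq\sigma\}\big).
\end{equation}

\step{Proof of $(a)$}
Take $v:=|u|$, so that $v^*=u^*$. From \eqref{N is I}, \eqref{levels}, and
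Proposition~\ref{sets} we get $N_{v^*}\leq N_v$. Using \eqref{cake} and then
$|v(x)-v(y)|\leq|u(x)-u(y)|$, we obtain
\begin{equation}\label{final}
[u^*]_K\leq[v]_K\leq[u]_K.
\end{equation}

\step{Proof of $(b)$}
Now the three terms in \eqref{final} are equal and finite, and $\overline K$ is
decreasing, hence positive, in $(0,L)$. By \eqref{circle}, the equality
$[v]_K=[u]_K$ gives $u(x)u(y)\geq0$ for almost every $(x,y)$. Thus $u=v$ or
$u=-v$.

The equality $[v^*]_K=[v]_K$ gives $N_{v^*}=N_v$ almost everywhere in the open
set $\{\kappa>0,\ \sigma<\tau\}$. By dominated convergence in \eqref{def N},
both functions are continuous along sequences whose three coordinates converge
from above. Hence they agree at every point of this set. Moreover, $r(\kappa)$
takes every value $t\in(0,L)$, since $r(\overline K(t))=t$.

Let $\sigma<\tau$ belong to
$S:=(\operatorname{ess\,inf}v,\operatorname{ess\,sup}v)$. The sets $\{v>\tau\}$
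and $\{v\leq\sigma\}$ are disjoint and have positive measure, and we have just
seen that they give equality in \eqref{ineq sets} for all $r\in(0,L)$. By
Proposition~\ref{sets}, they are arcs with antipodal centers. In other words,
$\{v>\tau\}$ and $\{v>\sigma\}$ are concentric arcs. Their centers are uniquely
determined, because their lengths lie in $(0,2L)$.

Consequently, all the sets $\{v>\tau\}$ with $\tau\in S$ are arcs with one
common center $z$. For $\tau<\operatorname{ess\,inf}v$ this set is $\T$, and for
$\tau\geq\operatorname{ess\,sup}v$ it is null. Hence
$\{v>\tau\}=\{v^*(\cdot-z)>\tau\}$ for almost every $\tau$, and integration in
$\tau$ gives $v=v^*(\cdot-z)$.
\end{proof}

\section{Proof of Corollary~\ref{coro}}\label{s:coro}

Here we follow \cite[Sections 5 and 6]{CCM}, except that the Lagrange multiplier
is obtained by an inner variation. We use the standard regularity theory
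\cite[Theorem 1.1]{RS} in the following form. Let $u$ and $f$ be bounded and
periodic, with $(-\Delta)^su=f$ in $\R$ in the sense of distributions. Then
$u\in C^\alpha(\R)$ for all $0<\alpha<2s$. If in addition $u,f\in C^\alpha(\R)$
for some $\alpha>0$ with $\alpha+2s\notin\Z$, then $u\in C^{\alpha+2s}(\R)$.

\begin{proof}[Proof of Corollary~\ref{coro}]
By the intermediate value theorem some constant satisfies the constraint, and so
$[u]_K<+\infty$. Choose $C$ with $u+C\geq0$. The function $(u+C)^*-C$ has the
same distribution as $u$. It is therefore a competitor, and minimality gives
$[u+C]_K\leq[(u+C)^*]_K$. By Theorem~\ref{main}, $u+C$ is a translate of
$(u+C)^*$. This proves the first assertion.

\step{Proof of $(a)$}
The function $\widetilde G(u)$ is not constant. Otherwise, a maximum point of
$G$ in the essential range of $u$ would be a constant competitor with energy
smaller than $\EE(u)$. Hence $\int_\T\widetilde G(u)\eta'\neq0$ for some
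$\eta\in C^\infty(\T)$. Given $\psi\in C^\infty(\T)$, consider the functions
\[
(u+t_1\psi)\circ(\operatorname{id}+t_2\eta)^{-1}
\quad\text{for $(t_1,t_2)$ near $(0,0)$.}
\]
The change of variables $x\mapsto x+t_2\eta(x)$ shows that their energy and
their constraint integral are $C^1$ functions of $(t_1,t_2)$. The
$t_2$-derivative of the latter at the origin is
$\int_\T\widetilde G(u)\eta'\neq0$. The Lagrange multiplier rule in $\R^2$ now
yields
\[
\int_\T u\,(-\Delta)^s\psi=\int_\T h(u)\psi,\qquad h:=g+\lambda\widetilde g.
\]
Here $\lambda$ is the quotient of the two $t_2$-derivatives at the origin, so it
does not depend on $\psi$. Taking for $\psi$ the periodization of a function in
$C_c^\infty(\R)$, we see that $(-\Delta)^su=h(u)$ in the sense of distributions.
Thus $u$ is H\"older continuous, then so is $h(u)$, and finally
$u\in C^{2s+\epsilon}(\R)$ for some $\epsilon>0$.

\step{Proof of $(b)$}
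We may assume $\delta<1$. If $u\in C^\alpha(\R)$ with $\alpha\leq1+\delta$, then
$h(u)\in C^\alpha(\R)$. Iterating the regularity result, we reach
$u\in C^{1+2s+\epsilon}(\R)$ for some $\epsilon>0$. Hence
$(-\Delta)^su'=h'(u)u'$ pointwise. After the translation, $u'$ is odd and
$u'\leq0$ in $(0,L)$. If $u'(x)=0$ at some $x\in(0,L)$, then
\[
0=(-\Delta)^su'(x)
=\int_0^Ldy\,|u'(y)|\big(\overline K(x-y)-\overline K(x+y)\big).
\]
Since $d(x,y)<d(x,-y)$, Lemma~\ref{kernel} shows that the last factor is
positive for almost every $y\in(0,L)$; in particular, no principal value is
needed. Thus $u'\equiv0$, which was excluded.
\end{proof}

\end{document}
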